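\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A short proof of unique continuation in cones]{A short proof of unique continuation in cones with nonzero Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dipierro, Felli and Valdinoci proved an Almgren-type monotonicity formula for elliptic equations in a cone with a nonlinear Neumann condition. They deduced a classification of blow-ups and unique continuation from interior and from boundary points.

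We give a short, self-contained proof of these four results, and remove one hypothesis from two of them.

The argument keeps the square term in the derivative of the frequency. This term absorbs the boundary error, and its integrability makes blow-ups homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

This note is about solutions of an elliptic equation near the vertex of a cone, when the flux through the side of the cone depends on the solution and the data may be singular at the vertex.

Dipierro, Felli and Valdinoci \cite{DFV} showed that \emph{a nonzero solution cannot decay faster than every power at the vertex, even along the side of the cone alone}. Their central theorem is an almost monotonicity formula for a frequency function, from which they obtain unique continuation and the shape of blow-ups. Our purpose is to prove the formula and these consequences, in full generality, by a much shorter argument.
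\medskip

We keep their setting. Let $n\ge2$ and let $\Sigma\subset\Sph$ be a nonempty open set with $C^2$ boundary; the case $\Sigma=\Sph$ is allowed. Put $\Omega:=\{r\theta:r>0,\ \theta\in\Sigma\}$ and $\Omega_r:=\Omega\cap B_r$. Let $A\in W^{1,1}(\Omega_1)$, let $f\in C^1((\overline\Omega\setminus\{0\})\times\R)$, and let $g$ be a Carath\'eodory function on $\Omega\times\R$. Throughout, we assume that there are $c,C,\delta>0$, and numbers $\e_r\to0$ as $r\searrow0$, such that, for $0<r<1$, a.e.\ $x\in\Omega_r$ and all $z\in\R$,
\begin{gather}
c\le A(x)\le 1/c,\qquad |x\cdot\nabla A(x)|\le\e_rA(x),\qquad |x|\,|\nabla A(x)|\le CA(x),\label{hypA}\\
|f(x,z)|+|x|\,|\nabla_xf(x,z)|+|x|\,|g(x,z)|\le CA(x)\,|x|^{\delta-1}|z|.\label{hypf}
\end{gather}
We fix a weak solution $u\in H^1(\Omega_1)\cap L^\infty(\Omega_1)$ of
\[
\dv(A\nabla u)=g(x,u)\ \text{ in }\Omega_1,\qquad A\,\partial_\nu u=f(x,u)\ \text{ on }\partial\Omega\cap B_1,
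\]
where $\nu$ is the outer normal. This means that, for all $\varphi\in C_c^\infty(B_1)$,
\begin{equation}\label{weak}
\int_{\Omega_1}A\nabla u\cdot\nabla\varphi=\int_{\partial\Omega\cap B_1}f(x,u)\varphi-\int_{\Omega_1}g(x,u)\varphi.
\end{equation}

The frequency method goes back to Almgren \cite{Alm} and was applied to unique continuation by Garofalo and Lin \cite{GL86,GL87}. Zero Neumann data were treated in \cite{AE,TZ}. After \cite{DFV}, Li \cite{Li} handled rough Robin coefficients on $C^{1,1}$ domains by a change of unknown and a reflection, and De Luca, Felli and Vita studied fractional and weighted problems at conical points and edges \cite{DLFV25,DLFV26}. These later works do not cover the present setting, for which the only proof we know is that of \cite{DFV}.

As in \cite{DFV}, the frequency is $\cN(r):=D(r)/H(r)$, where
\begin{align*}
D(r)&:=r^{2-n}\left(\int_{\Omega_r}\big(A|\nabla u|^2+g(x,u)u\big)-\int_{\partial\Omega\cap B_r}f(x,u)u\right),\\
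H(r)&:=\int_\Sigma A(r\theta)\,u^2(r\theta)\,d\theta.
\end{align*}
We also measure how far $u$ is from being homogeneous, by
\[
\cR(r):=\frac1{H(r)}\int_\Sigma A(r\theta)\big(r\,\partial_ru(r\theta)-\cN(r)\,u(r\theta)\big)^2\,d\theta\ \ge0.
\]
The main theorem is the following.

\begin{theorem}\label{T1}
Suppose that
\begin{equation}\label{nontriv}
u\not\equiv0\ \text{ in }\Omega_r\quad\text{for every }r\in(0,1).
\end{equation}
Then there are $r_0,C_1>0$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $H>0$ and $\cN>-1$ on $(0,r_0)$.
\item $\cN$ is locally absolutely continuous on $(0,r_0)$ and, almost everywhere,
\[
r\cN'(r)\ge\cR(r)-C_1\max\{r^\delta,\e_r\}\,\big(2+\cN(r)\big).
\]
\item If, moreover,
\begin{equation}\label{dini}
\e_r/r\ \text{ is integrable near }r=0,
\end{equation}
then $\gamma:=\lim_{r\searrow0}\cN(r)$ exists and lies in $[0,\infty)$, and $\cR(r)/r$ is integrable near $r=0$.
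\end{enumerate}
\end{theorem}

Without the assertions about $\cR$, this is \cite[Theorem 1.1]{DFV}. There (ii) is stated for all $r$, but $\cN'$ need not exist everywhere, since $g$ is only measurable in $x$. Wherever it does exist, their inequality follows from ours by taking left difference quotients, because $\e_r$ may be assumed nondecreasing (see Section~\ref{S2}).

The one serious error term in $\cN'$ is an integral of $u^2$ over $\partial\Omega\cap\partial B_r$. Estimating it brings in the full gradient of $u$ on $\Omega\cap\partial B_r$. In \cite{DFV} the term $\cR$ is discarded by the Cauchy--Schwarz inequality, and the gradient is estimated through $D'$. This leaves $D'$ under a square root on the right-hand side, and a distinction of cases is needed to remove it (for a related device see \cite{GL87,GM}). We observe instead that the Pohozaev identity bounds the normalized gradient by $C(\sqrt{\cR}+|\cN|+1)$, so that $\cR$ absorbs the error directly.
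\medskip

The first consequence concerns decay from inside the cone.

\begin{theorem}\label{T2}
Assume \eqref{dini}. If $u(x)=O(|x|^m)$ as $\Omega\ni x\to0$ for every $m\in\mathbb N$, then $u\equiv0$ in $\Omega_1$.
\end{theorem}

The second describes the rescaled functions $u_\lambda(x):=u(\lambda x)/\sqrt{H(\lambda)}$.

\begin{theorem}\label{T3}
Assume \eqref{nontriv}, \eqref{dini} and $\lim_{x\to0}A(x)=1$. Every sequence $\lambda\searrow0$ has a subsequence along which
\[
u_\lambda\to\tilde u(x)=|x|^\gamma\psi(x/|x|)\quad\text{strongly in }H^1(\Omega_1).
\]
Here $\int_\Sigma\psi^2=1$, the function $\psi$ is a Neumann eigenfunction of $-\Delta_{\Sph}$ on $\Sigma$, and its eigenvalue $\mu$ satisfies $\gamma=-\frac{n-2}2+\sqrt{(\frac{n-2}2)^2+\mu}$.
\end{theorem}

The third, which the authors of \cite{DFV} single out as their main novelty, concerns decay along the side.

\begin{theorem}\label{T4}
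Assume \eqref{dini}, $\lim_{x\to0}A(x)=1$ and $\partial\Sigma\ne\emptyset$. If $u(x)=O(|x|^m)$ as $\partial\Omega\ni x\to0$ for every $m\in\mathbb N$, then $u\equiv0$ in $\Omega_1$.
\end{theorem}

These are \cite[Theorems 1.2--1.4]{DFV}. The condition $\partial\Sigma\neq\emptyset$ is implicit there, and the local Lipschitz continuity of $A$, assumed there to pass from a small ball to $\Omega_1$, follows from \eqref{hypA}. The last two theorems are proved in \cite{DFV} under the further hypothesis $|\partial_zf|\le C|x|^{\delta-1}$, which yields uniform $H^2$ bounds for $u_\lambda$. We need neither the hypothesis nor the bounds. The integrability of $\cR/r$ shows that weak limits are already homogeneous, and strong convergence follows by computing their norm.

The ingredients have precedents. Absorbing a perturbation into a square is the mechanism of the logarithmic convexity theorems of Agmon and Nirenberg \cite{AN}. Varvaruca and Weiss \cite{VW} derive homogeneity of blow-ups from an integrable remainder in a frequency formula, and Felli and Ferrero \cite{FF} study the frequency in cylindrical variables. From \cite{DFV} we take the use of a primitive of $f$, the multiplicative trace inequality, and the extension by zero in Section~\ref{S6}, but we quote none of its results. Besides standard facts on Sobolev spaces, we use only local $H^2$ regularity and the analyticity of harmonic functions.
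\medskip

Section~\ref{S2} transfers the problem to a cylinder and proves two elementary inequalities. Theorems~\ref{T1}--\ref{T4} are then proved in Sections~\ref{S3}--\ref{S6}, in this order.

\section{Toolbox}\label{S2}

We may replace $\e_r$ by the essential supremum of $|x\cdot\nabla A|/A$ on $\Omega_r$, which is no larger. Then
\[
\eta(t):=\max\{e^{\delta t},\e_{e^t}\}
\]
is nondecreasing and tends to $0$ as $t\to-\infty$. All estimates below are for $t$ near $-\infty$, so in particular $\eta\le1$. Constants $C$ do not depend on $t$ or $\lambda$, and $O(X)$ is a quantity of modulus at most $CX$.

\subsection{The cone as a cylinder}
We recall the standard local regularity theorem \cite[Theorems 4.16 and 4.18]{McL}: if $A$ is Lipschitz and positive, an $H^1$ function with $\dv(A\nabla u)\in L^2$ is locally $H^2$ in the interior, and also up to any $C^2$ portion of the boundary on which $A\,\partial_\nu u\in H^{1/2}$. Away from the vertex, $A$ is Lipschitz, $g(x,u)$ is bounded and $f(x,u)\in H^1$, because $u$ is bounded. Hence $u\in H^2(\Omega_r\setminus\overline{B_\rho})$ for $0<\rho<r<1$.

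Write $x=e^t\theta$ with $t<0$ and $\theta\in\overline\Sigma$, and define functions of $(t,\theta)$ by
\begin{gather*}
v:=u(x),\qquad a:=e^{(n-2)t}A(x),\qquad \hat g:=e^{nt}g(x,u(x)),\\
\hat f:=e^{(n-1)t}f(x,u(x)),\qquad \hat F:=e^{(n-1)t}\int_0^{u(x)}f(x,z)\,dz.
\end{gather*}
Changing variables in \eqref{weak} gives, for a.e.\ $t$,
\begin{equation}\label{cyl}
(av_t)_t+\dv_\theta(a\nabla_\theta v)=\hat g\ \text{ in }\Sigma,\qquad a\,\partial_\nu v=\hat f\ \text{ on }\partial\Sigma.
\end{equation}
The bounds on $f$ in \eqref{hypf} extend to $\partial\Omega\setminus\{0\}$ by continuity, and
\[
\hat F_t-\hat fv_t=(n-1)\hat F+e^{(n-1)t}\int_0^{u(x)}x\cdot\nabla_xf(x,z)\,dz.
\]
Thus \eqref{hypA} and \eqref{hypf} yield
\begin{equation}\label{bounds}
\begin{gathered}
a_t=(n-2)a+O(\eta a),\\
|\hat f|+|\hat g|\le Ce^{\delta t}a|v|,\qquad |\hat F|+|\hat F_t-\hat fv_t|\le Ce^{\delta t}av^2.
\end{gathered}
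\end{equation}
We work with four functions of $t$,
\[
h:=\int_\Sigma av^2,\qquad j:=\int_\Sigma avv_t,\qquad k:=\int_\Sigma av_t^2,\qquad q:=\int_\Sigma a\big(v_t^2+|\nabla_\theta v|^2\big).
\]
By the $H^2$ regularity, these and $\int_{\partial\Sigma}\hat F$ are locally absolutely continuous, and they may be differentiated under the integral sign. In particular,
\begin{equation}\label{hprime}
h'=2j+(n-2)h+O(\eta h).
\end{equation}
For $r=e^t$ we have
\[
h(t)=r^{n-2}H(r)\qquad\text{and}\qquad Q(t):=\int_{-\infty}^tq=\int_{\Omega_r}A|\nabla u|^2<\infty.
\]

\subsection{A trace inequality and a Poincar\'e-type inequality}
Apart from $O(\eta q)$, every error term will be controlled by $b:=\sqrt{h(h+q)}$.

\begin{lemma}
We have
\begin{gather}
h+\int_\Sigma a|vv_t|+\int_{\partial\Sigma}av^2\le Cb,\label{trace}\\
\int_{-\infty}^te^{\delta s}b(s)\,ds\le Ce^{\delta t}\big(h(t)+Q(t)\big).\label{poin}
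\end{gather}
\end{lemma}

\begin{proof}
For \eqref{trace}, apply the trace embedding $W^{1,1}(\Sigma)\to L^1(\partial\Sigma)$ to $v^2(t,\cdot)$, use that $a$ is comparable to $e^{(n-2)t}$, and apply the Cauchy--Schwarz inequality. Next, by \eqref{hprime},
\[
(e^{\delta t}h)'\ge e^{\delta t}\Big(\frac{3\delta}4h-2\sqrt{hq}\Big)\ge e^{\delta t}\Big(\frac\delta2h-\frac4\delta q\Big).
\]
Integration gives $\int_{-\infty}^te^{\delta s}h\,ds\le Ce^{\delta t}(h+Q)$, and \eqref{poin} follows since $b\le h+q$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

Multiply \eqref{cyl} by $v$ and by $2v_t$, and integrate by parts on $\Sigma$. This gives
\begin{align}
j'&=q+\int_\Sigma\hat gv-\int_{\partial\Sigma}\hat fv,\label{id1}\\
(q-2k)'&=\int_\Sigma a_t\big(v_t^2+|\nabla_\theta v|^2\big)-2\int_\Sigma\hat gv_t+2\int_{\partial\Sigma}\hat fv_t.\notag
\end{align}
Set $p:=q-2k-2\int_{\partial\Sigma}\hat F$. By \eqref{bounds} and \eqref{trace},
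\begin{equation}\label{der}
j'=q+O(e^{\delta t}b),\qquad p'=(n-2)q+O(\eta q+e^{\delta t}b).
\end{equation}
Since $q$ is integrable, it tends to $0$ along some sequence $t_i\to-\infty$. Since $u$ is bounded, so is $h$, and hence $j(t_i)\to0$ and $p(t_i)\to0$ as well. We can therefore integrate from $-\infty$. Then \eqref{id1} gives $j(t)=r^{n-2}D(r)$, while \eqref{der}, \eqref{poin} and the monotonicity of $\eta$ give
\begin{equation}\label{int}
j=Q+O\big(e^{\delta t}(h+Q)\big),\qquad p=(n-2)Q+O\big(\eta(h+Q)\big).
\end{equation}

\emph{Proof of {\rm(i)}.} The first relation in \eqref{int} implies
\begin{equation}\label{coer}
0\le Q\le2j+Ce^{\delta t}h.
\end{equation}
If $h(t)=0$, then $j(t)=0$ and so $Q(t)=0$. In this case $u$ is constant along rays in $\Omega_{e^t}$ and vanishes at their outer ends, contrary to \eqref{nontriv}. Thus $h>0$, and
\begin{equation}\label{lower}
N(t):=\cN(e^t)=j/h\ge-Ce^{\delta t}>-1.
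\end{equation}

\emph{Proof of {\rm(ii)}.} By \eqref{coer} and \eqref{trace} we have $h+Q\le Cb$. Eliminating $Q$ from \eqref{int}, and using $\int_{\partial\Sigma}\hat F=O(\eta b)$, we obtain the Pohozaev identity in the form
\begin{equation}\label{poho}
q=2k+(n-2)j+O(\eta b).
\end{equation}
Put
\[
R(t):=\cR(e^t)=k/h-N^2,\qquad \sigma:=b/h=\sqrt{1+q/h}\ \ge\max\{1,|N|\}.
\]
We use \eqref{poho} twice. First, together with \eqref{der} and \eqref{hprime}, it gives
\[
N'=\frac{j'}h-N\frac{h'}h=\frac qh-2N^2-(n-2)N+O(\eta\sigma)=2R+O(\eta\sigma).
\]
Second, dividing it by $h$ gives $\sigma^2\le2R+2N^2+C\sigma$, and hence
\[
\sigma\le C\big(\sqrt R+|N|+1\big).
\]
Now $C\eta\sqrt R\le R+C^2\eta$, and $1+|N|\le2(2+N)$ by \eqref{lower}. Therefore
\begin{equation}\label{mono}
N'\ge R-C_1\eta\,(2+N),
\end{equation}
which is (ii).

\emph{Proof of {\rm(iii)}.} By \eqref{dini}, $\eta$ is integrable near $-\infty$. The function $\log(2+N)+C_1\int_{-\infty}^t\eta$ is positive and, by \eqref{mono}, nondecreasing. So $N$ has a finite limit $\gamma$ at $-\infty$, and $\gamma\ge0$ by \eqref{lower}. Integrating \eqref{mono} now shows that $R$ is integrable near $-\infty$.\qed

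\section{Proof of Theorem~\ref{T2}}\label{S4}

Suppose that \eqref{nontriv} and \eqref{dini} hold. By \eqref{hprime},
\[
\frac{d}{dt}\log H(e^t)=2N+O(\eta).
\]
The right-hand side tends to $2\gamma$ and, by \eqref{lower}, is bounded below by the integrable function $-C\eta$. Hence, for small $r$,
\begin{equation}\label{growth}
H(r)\ge r^{2\gamma+1}\qquad\text{and}\qquad H(\rho)\le CH(r)\ \text{ for }0<\rho\le r.
\end{equation}
The first inequality is incompatible with the decay assumed in Theorem~\ref{T2}. So \eqref{nontriv} fails, that is, $u\equiv0$ in some $\Omega_r$. The passage from $\Omega_r$ to $\Omega_1$ is classical \cite{GL87}; Corollary~\ref{prop} below proves it using only Theorem~\ref{T3}.\qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

On $H^1(\Omega_1)$ we use the Hilbert norm given by $\|w\|^2:=\int_{\Omega_1}|\nabla w|^2+\int_\Sigma w^2$. It is equivalent to the usual one, as one sees by integrating $\partial_r(r^nw^2)$ along rays. By \eqref{coer} and \eqref{int}, $Q/h\to\gamma$ at $-\infty$. Thus
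\[
\int_{\Omega_1}A(\lambda x)|\nabla u_\lambda|^2=\frac{Q(\log\lambda)}{h(\log\lambda)}\to\gamma,\qquad \int_\Sigma A(\lambda\theta)\,u_\lambda^2=1.
\]
Since $A(\lambda\,\cdot)\to1$ uniformly, $\|u_\lambda\|^2\to\gamma+1$. Along a subsequence, $u_\lambda$ converges weakly to some $\tilde u$, and $\int_\Sigma\tilde u^2=1$ by compactness of the trace on $\Sigma$.

Expanding the square gives $\int_\Sigma a(v_t-\gamma v)^2=h\,\big(R+(N-\gamma)^2\big)$. Hence, by \eqref{growth} and Theorem~\ref{T1}(iii),
\begin{align*}
\int_{\Omega_1}A(\lambda x)(x\cdot\nabla u_\lambda-\gamma u_\lambda)^2
&=\int_0^1\frac{H(\lambda r)}{H(\lambda)}\Big(\cR(\lambda r)+(\cN(\lambda r)-\gamma)^2\Big)r^{n-1}\,dr\\
&\le C\int_0^\lambda\frac{\cR(\rho)}\rho\,d\rho+C\sup_{(0,\lambda)}(\cN-\gamma)^2\to0.
\end{align*}
So $x\cdot\nabla\tilde u=\gamma\tilde u$, that is, $\tilde u=r^\gamma\psi(\theta)$ with $\psi\in H^1(\Sigma)$ and $\int_\Sigma\psi^2=1$.

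Let $\varphi\in C_c^\infty(B_1\setminus\{0\})$. Testing \eqref{weak} with $\varphi(\cdot/\lambda)$ and using \eqref{hypf}, we get
\[
\Big|\int_{\Omega_1}A(\lambda x)\nabla u_\lambda\cdot\nabla\varphi\Big|\le C_\varphi\lambda^\delta\|u_\lambda\|.
\]
In the limit,
\begin{equation}\label{limit}
\int_{\Omega_1}\nabla\tilde u\cdot\nabla\varphi=0.
\end{equation}
Take $\varphi=\chi(r)\zeta(\theta)$ and integrate by parts in $r$. This gives $\int_\Sigma\nabla_\theta\psi\cdot\nabla_\theta\zeta=\mu\int_\Sigma\psi\zeta$ for all smooth $\zeta$, with $\mu:=\gamma(\gamma+n-2)$. So $\psi$ is a Neumann eigenfunction with eigenvalue $\mu$, and $\gamma\geq0$ has the stated form.

Finally, if $\gamma>0$, then
\[
\int_{\Omega_1}|\nabla\tilde u|^2=(\gamma^2+\mu)\int_0^1r^{2\gamma+n-3}\,dr=\gamma,
\]
while if $\gamma=0$, then $\nabla\tilde u=0$. In both cases $\|\tilde u\|^2=\gamma+1=\lim\|u_\lambda\|^2$, so the convergence is strong.\qed

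\begin{corollary}\label{prop}
If $u\equiv0$ in some $\Omega_r$, then $u\equiv0$ in $\Omega_1$.
\end{corollary}

\begin{proof}
Let $Z$ be the largest open subset of $\Omega_1$ on which $u$ vanishes. It meets every component of $\Omega_1$. So if $Z\ne\Omega_1$, some ball contained in $Z$ has a boundary point $x_0\in\Omega_1\setminus Z$. After a translation, a dilation and division of the equation by $A(x_0)$, Theorem~\ref{T3} applies at $x_0$ with $\Sigma=\Sph$, $f=0$, $\delta=2$ and $\e_r=Cr$. The limit $\tilde u$ is nonzero and harmonic in $B_1\setminus\{0\}$, yet it vanishes on a half-ball. This contradicts analyticity.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S6}

By Corollary~\ref{prop}, it suffices to rule out \eqref{nontriv}. Suppose that it holds, and let $\tilde u$ be a limit given by Theorem~\ref{T3}. By \eqref{growth} and the assumed decay, with $m\ge\gamma+1$,
\[
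|u_\lambda|\le C\lambda^{m-\gamma-1/2}\to0\quad\text{on }\partial\Omega\cap B_1.
\]
Thus $\tilde u$ has zero trace on the side of the cone. Its extension by zero belongs to $H^1_{\rm loc}(B_1\setminus\{0\})$ and, by \eqref{limit}, is harmonic in the connected set $B_1\setminus\{0\}$. It vanishes on the open set $B_1\setminus\overline\Omega$, which is nonempty because $\Sigma$ has nonempty $C^2$ boundary. By analyticity $\tilde u\equiv0$, contradicting $\int_\Sigma\psi^2=1$.\qed

\end{document}
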